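\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\Alt{\operatorname{Alt}}
\newcommand\ab{\mathrm{ab}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{Dense subgroups of intermediate growth in iterated wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $W$ be an infinitely iterated wreath product of finite transitive
  permutation groups with a bounded number of generators. We show that
  $W$ contains a dense, finitely generated subgroup of intermediate
  growth whenever it is topologically finitely generated. If the degrees
  are bounded, the growth can be taken to be at most $\exp(CR^\alpha)$
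  with $\alpha<1$. The case of the alternating group of degree $5$
  answers a question of Eberhard.

  We also exhibit a topologically finitely generated iterated wreath
  product in which all dense, finitely generated subgroups have
  exponential growth.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{growth function} $v(R)$ of a finitely generated group counts its
elements of word length at most $R$. The growth is \emph{subexponential} if
$v(R)^{1/R}\to1$, and \emph{intermediate} if in addition $v$ is not bounded
by a polynomial. Grigorchuk's groups of intermediate
growth~\cite{grigorchuk:degrees} act on a rooted tree, and their closures in
its automorphism group are rather special profinite groups. Here we start
from the profinite group, and look for a dense subgroup of small growth.

Let $A_1,A_2,\dots$ be transitive permutation groups on finite sets
$X_1,X_2,\dots$, always assumed to have at least two points. Their
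\emph{iterated wreath product} is the profinite group
\[W=\varprojlim_n\;A_n\wr\cdots\wr A_2\wr A_1.\]
Eberhard asked in the Kourovka Notebook~\cite[Problem~21.44]{kourovka}
whether $W$ has a dense, finitely generated subgroup of subexponential
growth when every $A_n$ is $\Alt(5)$ in its natural action. The answer is
positive, and depends neither on this group nor on its action. Write
$A^\ab$ for the abelianization of $A$, and $d(A)$ for its minimal number of
generators.

\begin{maintheorem}\label{thm:main}
  Assume that $d(A_n)$ is bounded. Then the following are equivalent:
  \begin{enumerate}
  \item $W$ has a dense, finitely generated subgroup of intermediate growth;
  \item $W$ is topologically finitely generated;
  \item the number of $n$ such that $p$ divides $\#A_n^\ab$ is bounded,
    uniformly over all primes $p$.
  \end{enumerate}
\end{maintheorem}

The equivalence of (2) and (3) is due to Bondarenko~\cite{bondarenko}; our
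contribution is that they imply (1). The theorem applies, for instance, to
\begin{itemize}
\item the constant sequence given by any finite perfect transitive group;
\item any sequence of non-abelian finite simple groups in arbitrary
  transitive actions, such as the groups $\operatorname{PSL}_2(p)$, $p\ge5$,
  acting regularly;
\item any sequence of cyclic groups of pairwise coprime orders.
\end{itemize}
On trees of bounded degree we obtain a quantitative statement.

\begin{maintheorem}\label{thm:bounded}
  Assume that $\#X_n$ is bounded and that $W$ is topologically finitely
  generated. Then $W$ has a dense, finitely generated subgroup with
  $v(R)\le\exp(CR^\alpha)$, for some $C$ and some $\alpha<1$.

  For $\Alt(5)$ in its natural action one may take
  $\alpha=\log625/\log(2500/3)\approx0.9572$.
\end{maintheorem}

The assumption on $d(A_n)$ cannot be removed from Theorem~\ref{thm:main}:

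\begin{maintheorem}\label{thm:exp}
  There is a sequence of finite perfect transitive groups whose iterated
  wreath product is topologically finitely generated, and in which product
  every dense, finitely generated subgroup has exponential growth.
\end{maintheorem}

\subsection{Sketch of the argument}
Grigorchuk's groups are generated by \emph{rooted} automorphisms of the
tree, and by a finite group $B$ of \emph{directed} automorphisms, which act
beside a ray through a sequence of epimorphisms from $B$ to the rooted
group. The kernels of these epimorphisms cover $B$, and this forces words to
shorten as one descends the tree. The mechanism does not apply directly to a
non-abelian simple rooted group $A$. Indeed, $k$ epimorphisms $B\to A$ with
distinct kernels combine into an epimorphism $B\to A^k$, so some element
avoids all the kernels.

We therefore ask only that the kernels cover the \emph{short} elements of a
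free product. If each $A_n$ has $r$ generators, we take
$B=B_1*\cdots*B_r$ with $B_i=\Z^{5r}$. Any product of at most $4r$ elements
of the factors is killed by an epimorphism from $B$ onto the free group of
rank $r$, and hence by an epimorphism onto $A_n$.

We then use two kinds of levels. On a long stretch of \emph{joint} levels,
all the $B_i$ follow the same path in the tree. Consecutive directed letters
of a word stay together along this stretch, which leaves us time to try all
the required epimorphisms, one per level. As a result the directed letters
gather into long blocks. On the next level, called \emph{split}, the $B_i$
are sent to $r$ different subtrees. There they commute, and each block
collapses to $r$ letters. Altogether the number of directed letters is
essentially halved, see Proposition~\ref{prop:stage}. Nothing in this
estimate depends on the Schreier graphs of the $A_n$.

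For Theorem~\ref{thm:exp}, we show that in a group of subexponential growth
the mod $p$ first homology of finite-index subgroups has dimension sublinear
in the index.

\subsection{Prior work}
Dense subgroups of iterated wreath products of perfect groups, generated by
rooted and directed automorphisms, were constructed by
Neumann~\cite{neumann} and Segal~\cite{segal}. The commutator argument in
Lemma~\ref{lem:commutators} is standard in that setting.
Bhattacharjee~\cite{bhattacharjee:gen,bhattacharjee:free} showed that, for
alternating groups of degree at least $5$, two random elements generate a
dense subgroup with positive probability, and that generic finitely
generated subgroups of iterated wreath products are free. Detomi and
Lucchini~\cite{detomi-lucchini} determined which iterated wreath products are
topologically finitely generated; we quote their result in~\S\ref{ss:exp}.

Bounding growth by contraction of the total length of sections is
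Grigorchuk's method~\cite{grigorchuk:degrees}, and free abelian directed
groups occur in his torsion-free example~\cite{grigorchuk:pgroups}. The
condition that kernels cover the directed group was studied systematically
by Bartholdi and \v Suni\'c~\cite{bartholdi-sunic}.

The closest earlier constructions known to us arose from Wilson's
work~\cite{wilson} on non-uniform exponential growth.
Bartholdi~\cite{bartholdi:wilson} built a group of intermediate growth from
$\operatorname{PSL}_3(2)$ acting on seven points, and
Brieussel~\cite{brieussel} built such groups from alternating groups of
degree at least $29$. Both use particular generators of these permutation
groups, and their fixed points.

\subsection{Open problems}
Our subgroups are dense in $W$, but we do not prove that $W$ is the
profinite completion of a group of intermediate growth; it would be
interesting to know when this holds. There is also a wide gap between
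Theorem~\ref{thm:main}, where $d(A_n)$ is bounded, and
Theorem~\ref{thm:exp}, where it is of order $\#X_1\cdots\#X_{n-1}$. We do not
know where the transition takes place.

\section{Iterated wreath products}
Groups act on the right. We view $W$ as a group of automorphisms of the tree
with vertex set $\bigsqcup_{n\ge0}X_1\times\cdots\times X_n$. It consists of
those automorphisms whose \emph{label} at each vertex of
$X_1\times\cdots\times X_{n-1}$, namely the permutation they induce there on
the next coordinate, belongs to $A_n$. The number of these vertices is
\[m_n=\#X_1\cdots\#X_{n-1},\qquad\text{so that }m_{n+1}\ge2m_n.\]

Let $W_n$ be the iterated wreath product of $A_n,A_{n+1},\dots$. Then
$W=W_1$ and $W_n=W_{n+1}\wr A_n=W_{n+1}^{X_n}\rtimes A_n$. The elements of the
subgroup $A_n$ are called \emph{rooted}. The \emph{section} $g|_u$ of an
automorphism $g$ at a vertex $u$ is defined by $(uz)g=(ug)(z\,g|_u)$, and
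satisfies $(gh)|_u=g|_u\,h|_{ug}$.

Recall that, for $A$ transitive on $X$, we have
$(H\wr A)^\ab=H^\ab\times A^\ab$, the map to $H^\ab$ being the sum of all
coordinates. Call two points of $X$ \emph{separated} if their stabilizers in
$A$ differ. These stabilizers have the same order, so each of the two points
is then moved by an element fixing the other.

\begin{lemma}\label{lem:commutators}
  Let $A$ be a transitive permutation group on a finite set $X$. Let
  $\Gamma\le H\wr A$ be generated by $A$ and by a family of elements of
  $H^X$, each supported in a pair of separated points. If the coordinates of
  these elements generate $H$, then $\Gamma$ contains $[H,H]^X$.
\end{lemma}
\begin{proof}
  Conjugation by $A$ permutes the coordinates transitively, so
  $\Gamma\cap H^X$ projects onto each of them. The intersection of $\Gamma$
  with a coordinate copy of $H$ is therefore a normal subgroup $D$ of $H$,
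  the same for all coordinates.

  Let $f,f'$ belong to the family, with corresponding pairs $\{x,y\}$ and
  $\{x',y'\}$ listed in any order. There is $a\in A$ with $x'a=x$, and since
  $x,y$ are separated we may also require $y'a\ne y$. The supports of $f$ and
  $a^{-1}f'a$ then meet at most in $x$, and the commutator of these two
  elements shows that $[f_x,f'_{x'}]\in D$. Thus $H/D$ is abelian.
\end{proof}

\begin{lemma}\label{lem:notpoly}
  No dense, finitely generated subgroup of $W$ has polynomial growth.
\end{lemma}
\begin{proof}
  Groups of polynomial growth are virtually nilpotent~\cite{gromov}. If one
  of them were dense, $W$ would have an open nilpotent subgroup, so some
  $W_n$ would be nilpotent. However, $W_n$ has trivial centre: an element
  moving a vertex $u$ commutes with no non-trivial element supported
  below $u$.
\end{proof}

Replacing consecutive groups $A_n$ by their wreath product does not change
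$W$. We use this to make room in the sets $X_n$.

\begin{lemma}\label{lem:normal}
  Assume that $d(A_n)$ is bounded and that condition (3) of
  Theorem~\ref{thm:main} holds. After grouping the levels $k$ at a time, for
  a suitable $k$, there is an integer $r$ such that
  \begin{enumerate}
  \item[(a)] each $A_n$ is generated by $r$ elements $a_{n,1},\dots,a_{n,r}$;
  \item[(b)] each prime divides $\#A_n^\ab$ for at most $r$ values of $n$;
  \item[(c)] each $X_n$ contains $r$ disjoint pairs of separated points.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $r_0$ be a common bound for $d(A_n)$ and for the numbers in (3). Choose
  $k\ge2$ with $2^{k-1}\ge kr_0$, and set $r=kr_0$. A wreath product of $k$
  transitive groups is generated by one copy of each, and its abelianization
  is the product of theirs; this gives (a) and (b). Two $k$-tuples with
  different first coordinates are separated, and there are at least
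  $2^{k-1}\ge r$ tuples with a given first coordinate; this gives (c).
\end{proof}

\section{The groups $G_n$}\label{ss:groups}
Throughout this section and the next, we assume (a), (b) and (c). Let
$B_1,\dots,B_r$ be disjoint copies of $\Z^{5r}$, with the $\ell^1$ norm
$\|\cdot\|$. The construction depends on two choices.

First, each level $n\ge1$ is declared to be either \emph{joint} or
\emph{split}. We then select pairs $(x_{n,i},y_{n,i})$, for $i=1,\dots,r$, of
separated points of $X_n$. At a joint level these $r$ ordered pairs are all
equal, and at a split level they are pairwise disjoint.

Secondly, we choose epimorphisms $\lambda_{n,i}\colon B_i\to\Z$, and set
\[\omega_n(b)=a_{n+1,i}^{\lambda_{n,i}(b)}\in A_{n+1}\qquad\text{for }b\in B_i.\]
We require the following independence condition, which is empty if all the
$A_n$ are perfect:
\begin{enumerate}
\item[(I)] for every $i$ and every prime $p$, the forms $\lambda_{n,i}$ with
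  $p\mid\#A_{n+1}^\ab$ are linearly independent modulo $p$.
\end{enumerate}
The forms will be chosen one level after the other, by means of the next
lemma.

\begin{lemma}\label{lem:forms}
  Suppose that $\lambda_{1,i},\dots,\lambda_{n-1,i}$ satisfy (I). Given at
  most $4r$ elements of $B_i$, there is an epimorphism
  $\lambda_{n,i}\colon B_i\to\Z$ that vanishes on them, and such that (I)
  still holds.
\end{lemma}
\begin{proof}
  The forms vanishing on the given elements make up a direct summand
  $\Lambda$ of $\operatorname{Hom}(B_i,\Z)$ of rank at least $r$. Let $p$
  divide $\#A_{n+1}^\ab$. By (b), condition (I) at $p$ involves at most $r-1$
  earlier forms, so some element of $\Lambda$ lies outside their span
  modulo $p$. By the Chinese remainder theorem, a single non-zero
  $\lambda\in\Lambda$ has this property for all these primes. The greatest
  common divisor of its coefficients is prime to all of them, and dividing
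  $\lambda$ by it gives $\lambda_{n,i}$.
\end{proof}

For $b\in B_i$, define the \emph{directed} elements $b^{(n)}\in W_n$ by
requiring that $b^{(n)}$ act trivially on $X_n$ and have sections
\begin{equation}\label{eq:directed}
  b^{(n)}|_z=\begin{cases}
    b^{(n+1)} & \text{if }z=x_{n,i},\\
    \omega_n(b) & \text{if }z=y_{n,i},\\
    1 & \text{for all other }z\in X_n.
  \end{cases}
\end{equation}
In other words, $b^{(n)}$ has label $\omega_m(b)$ at the vertex
$x_{n,i}\cdots x_{m-1,i}\,y_{m,i}$ for each $m\ge n$, and trivial labels
elsewhere. The map $b\mapsto b^{(n)}$ is a homomorphism on each $B_i$, so the
group
\[G_n=\big\langle A_n,\,B_1^{(n)},\dots,B_r^{(n)}\big\rangle\le W_n\]
is finitely generated.

\begin{proposition}\label{prop:dense}
  The group $G_n$ is dense in $W_n$.
\end{proposition}
\begin{proof}
  We prove by induction on $k\ge0$, for all $n$ simultaneously, that $G_n$
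  maps onto $A_{n+k}\wr\cdots\wr A_n$. This is clear for $k=0$. For $k\ge1$,
  set $H=A_{n+k}\wr\cdots\wr A_{n+1}$, and let $\Gamma$ be the image of $G_n$
  in $H\wr A_n$. Since the $\lambda_{n,i}$ are onto, the
  sections~\eqref{eq:directed} generate $G_{n+1}$, which maps onto $H$ by
  induction. So $\Gamma$ contains $[H,H]^{X_n}$, by
  Lemma~\ref{lem:commutators}.

  It remains to see that $\Gamma\cap H^{X_n}$ maps onto $(H^\ab)^{X_n}$, where
  $H^\ab=\prod_{m=n}^{n+k-1}A_{m+1}^\ab$. Write $e_m=\#A_{m+1}^\ab$. The map
  \[B_i\to\prod_{m=n}^{n+k-1}\Z/e_m\Z,\qquad b\mapsto(\lambda_{m,i}(b))_m,\]
  is onto modulo every prime by (I), and is therefore onto. Given $m$ in this
  range, choose $b\in B_i$ mapping to $1$ in the $m$th factor and to $0$ in
  the others. The image of $b^{(n)}$ in $(H^\ab)^{X_n}$ is then supported at a
  single point, namely $y_{n,i}$ if $m=n$ and $x_{n,i}$ otherwise. Its value
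  there is the class of $a_{m+1,i}$. These classes generate $H^\ab$, and $A_n$
  permutes the coordinates transitively.
\end{proof}

\section{Contraction}\label{ss:contraction}
\subsection{Words and blocks}
A \emph{word of level $n$} is a finite string of \emph{rooted letters}, taken
from $A_n$, and of \emph{directed letters}, taken from
$B_1\sqcup\cdots\sqcup B_r$. Letters may be trivial. The word represents an
element of $G_n$, the directed letter $b$ standing for $b^{(n)}$. Its
\emph{weight} is the sum of the norms of its directed letters, and its
\emph{blocks} are its maximal non-empty substrings of directed letters. For
a string $u=b_1\cdots b_k$ of directed letters we write
$\omega_n(u)=\omega_n(b_1)\cdots\omega_n(b_k)$, and we say that $u$ is
\emph{killed at level $n$} if $\omega_n(u)=1$.

A block $u$ of level $n$ acts trivially on $X_n$. By~\eqref{eq:directed}, its
sections are represented by the following words $u_z$ of level $n+1$.
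\begin{itemize}
\item If $n$ is joint, with common pair $(x,y)$, then $u_x=u$. The word $u_y$
  is empty if $u$ is killed at level $n$, and is the single rooted letter
  $\omega_n(u)$ otherwise.
\item If $n$ is split, let $c_i\in B_i$ be the sum of the letters of $u$ that
  belong to $B_i$. Then $u_{x_{n,i}}$ is the single directed letter $c_i$, and
  $u_{y_{n,i}}$ is the single rooted letter $\omega_n(c_i)$.
\end{itemize}
All other $u_z$ are empty. Now let $w=h_0u_1h_1\cdots u_kh_k$ be a word of
level $n$, with blocks $u_t$ and strings of rooted letters $h_t$. Its section
at $z\in X_n$ is represented by
\begin{equation}\label{eq:derived}
  w_z=(u_1)_{zh_0}\,(u_2)_{zh_0h_1}\cdots(u_k)_{zh_0\cdots h_{k-1}}.
\end{equation}
No further simplification is made. Since $h_0\cdots h_{t-1}$ permutes $X_n$,
each piece $(u_t)_{z'}$ is used exactly once as $z$ ranges over $X_n$.

Generate $G_1$ by $A_1$ together with the standard bases of the $B_i$ and
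their negatives. An element $g$ of length at most $R$ is represented by a
word of level $1$ with at most $R$ directed letters and weight at most $R$.
Iterating~\eqref{eq:derived} gives, for each $n$, a family $\mathcal F_n$ of
$m_n$ words of level $n$, which represent the sections of $g$ at
$X_1\times\cdots\times X_{n-1}$. The element $g$ is determined by
$\mathcal F_n$ and by its action on this finite set. The total weight of
$\mathcal F_n$ is at most $R$, by the triangle inequality.

Let $\ell_n$ and $\beta_n$ be the numbers of directed letters and of blocks in
$\mathcal F_n$, and let $\kappa_n$ be the number of these blocks that are
killed at level $n$.

\begin{lemma}\label{lem:level}
  If $n$ is split, then $\ell_{n+1}=r\beta_n$.

  If $n$ is joint, then the blocks of $\mathcal F_{n+1}$ are concatenations of
  blocks of $\mathcal F_n$, each of which is used exactly once. In particular
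  $\ell_{n+1}=\ell_n$ and $\beta_{n+1}\le\beta_n$. Moreover,
  \begin{equation}\label{eq:killed}
    \kappa_n\le\beta_n-\beta_{n+1}+m_{n+1}.
  \end{equation}
\end{lemma}
\begin{proof}
  Only~\eqref{eq:killed} is not immediate from the definitions. At a joint
  level, $\mathcal F_{n+1}$ receives exactly $\beta_n-\kappa_n$ rooted letters.
  A word with $k$ rooted letters has at most $k+1$ blocks, and there are
  $m_{n+1}$ words.
\end{proof}

\subsection{Rounds and stages}
Fix an integer $T$ with $(2/3)^T\le1/(4r)$.

\begin{definition}
  Let $M$ be a positive integer or $\infty$. A string of directed letters is
  \emph{$M$-small} if it has at most $4r$ letters and weight at most $M$. An
  \emph{$M$-round} is a finite interval of joint levels such that every
  $M$-small string is killed at one of them. An \emph{$M$-stage} consists of
  $T$ consecutive $M$-rounds, followed by one split level.
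\end{definition}

\begin{proposition}\label{prop:stage}
  If the levels $p,\dots,q$ form an $M$-stage, then
  \[\ell_{q+1}\le\frac{\ell_p}2+\frac{rR}M+2rm_q,\]
  where the middle term is $0$ if $M=\infty$.
\end{proposition}
\begin{proof}
  Let $s,\dots,t-1$ be one of the rounds, so $p\le s<t\le q$. We count the
  blocks of $\mathcal F_s$ in three groups.

  A block that is not $M$-small has more than $4r$ letters or weight more
  than $M$. Since $\ell_s=\ell_p$, there are at most $\ell_p/(4r)+R/M$ such
  blocks.

  By Lemma~\ref{lem:level}, the $\beta_t$ blocks of $\mathcal F_t$ define a
  partition of the $\beta_s$ blocks of $\mathcal F_s$. A class with $k\ge2$
  members contributes $k-1\ge k/2$ to $\beta_s-\beta_t$. So at most
  $2(\beta_s-\beta_t)$ blocks lie in classes with more than one member.

  Each remaining block is $M$-small, and occurs unchanged as an entire block
  in each of $\mathcal F_s,\dots,\mathcal F_t$. It is thus counted by
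  $\kappa_n$ for some $n$ in the round. By~\eqref{eq:killed}, the number of
  these blocks is at most
  \[\sum_{n=s}^{t-1}\kappa_n\le\beta_s-\beta_t+\sum_{n=s}^{t-1}m_{n+1}
    \le\beta_s-\beta_t+2m_q.\]

  Setting $E=\ell_p/(4r)+R/M+2m_q$, we obtain
  $\beta_s\le3(\beta_s-\beta_t)+E$, that is,
  \[\beta_t\le\tfrac23\beta_s+\tfrac13E.\]
  The $T$ rounds together give
  $\beta_q\le(2/3)^T\beta_p+E\le\ell_p/(4r)+E$. Finally the level $q$ is split,
  so $\ell_{q+1}=r\beta_q$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:bounded}}
\subsection{Proof of Theorem~\ref{thm:main}}
Clearly (1) implies (2). If a prime $p$ divides $\#A_n^\ab$ for $k$ values of
$n$, then $(\Z/p\Z)^k$ is a continuous quotient of $W$; so (2) implies (3).

Assume (3), and apply Lemma~\ref{lem:normal}. For finite $M$ there are
finitely many $M$-small strings. By Lemma~\ref{lem:forms}, whatever choices
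were made before level $n$, we may choose the $\lambda_{n,i}$ so as to kill
any one of them while preserving (I). An $M$-round may therefore be started
at any level. We arrange the levels into consecutive stages, the $j$th of
which is a $j$-stage; at split levels we take any forms provided by
Lemma~\ref{lem:forms}. The resulting group $G_1$ is dense in $W$ by
Proposition~\ref{prop:dense}, and does not have polynomial growth by
Lemma~\ref{lem:notpoly}. It remains to show that its growth is
subexponential.

Let $q_j$ be the last level of the $j$th stage. Set $\varepsilon_0=1$ and
$\varepsilon_j=\varepsilon_{j-1}/2+r/j$, so that $\varepsilon_j\to0$. By
Proposition~\ref{prop:stage} there are constants $C_j$ such that, for all $R$
and all elements of length at most $R$,
\[\ell_{q_j+1}\le\varepsilon_jR+C_j.\]

Fix $j$, and write $n=q_j+1$ and $\varepsilon=\varepsilon_j$. Since the level
$q_j$ is split, the letters of $\mathcal F_n$ come in pairs
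$c,\omega_{q_j}(c)$, with $c$ in some $B_i$. There are thus at most
$k=\lceil2\varepsilon R+2C_j\rceil$ letters. Each is specified by one of $2r$
types (the index $i$, and whether it is directed or rooted) and by the vector
$c\in\Z^{5r}$. The norms of all these vectors add up to at most $2R$.

There are at most $(k+1)^{m_n}$ choices for the lengths of the words of
$\mathcal F_n$, and at most $(2r)^k$ for the types of their letters. The
vectors have at most $5rk$ coordinates in all. Choosing their signs and
absolute values, and then the action on $X_1\times\cdots\times X_{n-1}$, we get
\[v(R)\le m_n!\;(k+1)^{m_n}\,(2r)^k\,2^{5rk}\binom{2R+5rk}{5rk}.\]
Using $\binom ab\le(ea/b)^b$, and letting $R\to\infty$ with $j$ fixed,
\[\limsup_{R\to\infty}\frac{\log v(R)}R\le2\varepsilon\log(2r)
  +10r\varepsilon\log\Big(2e\Big(1+\frac1{5r\varepsilon}\Big)\Big).\]
The right-hand side tends to $0$ as $j\to\infty$.\qed

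\subsection{Bounded degrees}
We prove the first part of Theorem~\ref{thm:bounded}. The groups $A_n$ now
have bounded order, so only finitely many primes occur, and by (3) all but
finitely many of the $A_n$ are perfect. If $G$ is dense in $W_n$, then
$G\wr A_{n-1}\wr\cdots\wr A_1$ is dense in $W$ and contains $G^{m_n}$ with
finite index. A bound of the form $\exp(CR^\alpha)$ passes from $G$ to this
group, with a different constant $C$. We may therefore assume that all the
$A_n$ are perfect.

Apply Lemma~\ref{lem:normal}. Let then $D$ be a bound for the $\#X_n$, and
let $N$ be a common multiple of the $\#A_n$. Both $\omega_n(b)$ and $b^{(n)}$
depend only on $b$ modulo $N$. Modulo $N$ there are finitely many
$\infty$-small strings, so killing one representative of each class gives an
$\infty$-round. We arrange the levels into consecutive $\infty$-stages, all
with the same number $s$ of levels. The group $G_1$ is dense, and
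Proposition~\ref{prop:stage} gives
$\ell_{sj+1}\le\frac12\ell_{s(j-1)+1}+2rD^{sj}$. Hence
\[\ell_{sj+1}\le2^{-j}R+4rD^{sj}\qquad\text{for all }j\ge1.\]

The family $\mathcal F_{sj+1}$ has at most $D^{sj}$ words and $2\ell_{sj+1}$
letters. The element represented by a letter is determined by its type and by
a vector modulo $N$, which leaves a bounded number of choices. The action on
$X_1\times\cdots\times X_{sj}$ is determined by fewer than $D^{sj}$ labels.
There is therefore a constant $C$ with
\[\log v(R)\le C\,(2^{-j}R+D^{sj})\qquad\text{for all }R,j\ge1.\]
Taking $j\ge1$ minimal with $(2D^s)^j\ge R$ gives $\log v(R)=O(R^\alpha)$, for
$\alpha=\log D^s/\log(2D^s)<1$.\qed

\subsection{Illustration: the alternating group of degree $5$}
For the natural action of $A=\Alt(5)$, the point stabilizers are large enough
that one can dispense with split levels. This gives the exponent stated in
Theorem~\ref{thm:bounded}.

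Let $S\cong\Alt(4)$ be the stabilizer of $1$, and let $\tau=(1\,2)(3\,4)$, so
that $A=\langle S,\tau\rangle$. Let $\lambda_1,\lambda_2,\dots$ run
periodically through the three non-zero linear forms on $V=\F_2^2$. For
$b=(c,\sigma)\in V\times S$, let $b^{(n)}$ act trivially on $\{1,\dots,5\}$,
with sections
\[\big(b^{(n+1)},\;\tau^{\lambda_n(c)},\;\sigma,\;1,\;1\big).\]
Set $G_n=\langle A,V^{(n)},S^{(n)}\rangle$. The elements of $V^{(n)}$ are
supported in $\{1,2\}$, and those of $S^{(n)}$ in $\{1,3\}$. Both pairs are
separated, and the finite iterated wreath powers of $A$ are perfect. The first
paragraph of the proof of Proposition~\ref{prop:dense} thus shows that $G_1$
is dense in $W$.

Define the families $\mathcal F_n$ as in~\S\ref{ss:contraction}, with directed
letters in $V\times S$. A block with product $(c,\sigma)$ is copied at the
point $1$, produces the rooted letter $\sigma$ at the point $3$, and produces
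the rooted letter $\tau$ at the point $2$ unless $\lambda_n(c)=0$. In this last
case we call it killed at level $n$. As before, blocks can only merge from one
level to the next.

Consider two consecutive blocks in a word of $\mathcal F_{n+1}$. If no letter
$\tau$ stands between them, then all the letters between them fix the point
$1$, so by~\eqref{eq:derived} the two blocks merge in $\mathcal F_{n+2}$. Since
$\mathcal F_{n+1}$ has $5^n$ words and $\beta_n-\kappa_n$ letters $\tau$, we get
\[\kappa_n\le\beta_n-\beta_{n+2}+5^n.\]
The kernels of $\lambda_n,\lambda_{n+1},\lambda_{n+2}$ cover $V$. So a block of
$\mathcal F_n$ that is still an entire block of $\mathcal F_{n+2}$ is killed at
one of these three levels, and
\[\beta_n\le2(\beta_n-\beta_{n+2})+\kappa_n+\kappa_{n+1}+\kappa_{n+2}
  \le4(\beta_n-\beta_{n+4})+31\cdot5^n.\]
Thus $\beta_{n+4}\le\frac34\beta_n+8\cdot5^n$, and
$\beta_{4j+1}\le(3/4)^jR+O(625^j)$ for elements of length at most $R$. A word
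with $\beta$ blocks represents an alternating product of $2\beta+1$ elements of
the finite groups $A$ and $V\times S$. Therefore
\[\log v(R)=O\big((3/4)^jR+625^j\big),\]
and we conclude by taking $j$ minimal with $(2500/3)^j\ge R$.\qed

\section{Proof of Theorem~\ref{thm:exp}}\label{ss:exp}
The obstruction comes from the homology of finite-index subgroups. Cutting
Schreier graphs into bounded pieces is a familiar device in the study of rank
gradient, see~\cite{ajn}. Here we must allow arbitrary finite-index subgroups,
and for those amenability would not suffice: the conclusion of the next lemma
fails for the lamplighter group.

\begin{lemma}\label{lem:homology}
  Let $\Gamma$ be a finitely generated group of subexponential growth, and let
  $p$ be a prime. Then $\dim H_1(K;\F_p)/[\Gamma:K]\to0$ as the index of the
  finite-index subgroup $K$ tends to infinity.
\end{lemma}
\begin{proof}
  Let $\Gamma$ have $k$ generators, and let $v$ be its growth function with
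  respect to these and their inverses. Fix $c>0$, set $\varepsilon=c/(4k)$, and
  choose an integer $\rho\ge1$ with $v(\rho)<(1+\varepsilon)^\rho$. Suppose that
  $K$ has index $m$ and that $\dim H_1(K;\F_p)\ge cm$. We shall bound $m$.

  Let $Z$ be the Schreier graph of $K$, with $m$ vertices and $km$ edges. The
  epimorphism $\pi_1(Z)\to K$ induces a surjection
  $\phi\colon H_1(Z;\F_p)\to H_1(K;\F_p)$. It vanishes on every closed path
  whose label is trivial in $\Gamma$.

  In any subgraph of $Z$, balls of radius $\rho$ have at most $v(\rho)$
  vertices. So, around any vertex, there is a radius $j<\rho$ such that the
  sphere of radius $j+1$ has at most $\varepsilon$ times as many vertices as
  the ball of radius $j$. Remove such a ball, and repeat in the graph induced
  on the remaining vertices. This partitions the vertices of $Z$ into connected
  pieces, each of radius less than $\rho$ about its centre, with at most
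  $2k\varepsilon m=cm/2$ edges between different pieces.

  The cycles lying inside pieces span a subspace of $H_1(Z;\F_p)$ of
  codimension at most $cm/2$, whose image under $\phi$ has dimension at least
  $cm/2$. The cycle space of a piece has dimension at most $kv(\rho)$, and is
  spanned by loops of length at most $2\rho$ based at its centre. Select such
  loops mapping to a basis of the image, and keep at most one in each piece.
  Setting $\delta=c/(2kv(\rho))$, we obtain at least $\delta m$ distinct
  \emph{marked} vertices, each carrying a loop of length at most $2\rho$, such
  that the images of these loops under $\phi$ are linearly independent.

  Let $R$ be an integer with $1\le R\le m$. A tour around a spanning tree
  visits all vertices in fewer than $2m$ steps, and can be cut into at most
  $3m/R$ paths of length at most $R$. One of these paths visits at least
  $\delta R/3$ marked vertices. At the first visit to each of them, we may
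  insert its loop or not. This gives at least $2^{\delta R/3}$ paths with the
  same endpoints, of length at most $R+2\rho(R+1)\le5\rho R$. The difference of
  any two of them has non-zero image under $\phi$, so their labels are distinct
  in $\Gamma$. Therefore
  \[v(5\rho R)\ge2^{\delta R/3}\qquad\text{for }1\le R\le m.\]
  Since $\rho$ and $\delta$ do not depend on $K$, and the growth is
  subexponential, $m$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
  We use the theorem of Detomi and Lucchini~\cite{detomi-lucchini}: an iterated
  wreath product of finite transitive groups is topologically finitely
  generated if and only if $\prod_nA_n^\ab$ is topologically finitely generated
  and $d(A_n)/m_n$ is bounded.

  Let $U\le\F_2^5$ be the $\Alt(5)$-module of vectors with coordinate sum $0$.
  It has dimension $4$, and $[U,\Alt(5)]=U$. Starting from $m_1=1$, define
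  inductively
  \[A_n=U^{m_n}\rtimes\Alt(5),\]
  acting regularly on $X_n=A_n$. These groups are perfect, and
  $d(A_n)\le4m_n+2$. So $W$ is topologically finitely generated.

  Fix a vertex $u\in X_1\times\cdots\times X_{n-1}$. The elements of $W$ that
  fix $u$, and whose label at $u$ belongs to $U^{m_n}$, form an open subgroup of
  index $60m_n$, which maps continuously onto $U^{m_n}$. If $\Gamma$ is dense in
  $W$, its intersection $K_n$ with this subgroup has index $60m_n$ in $\Gamma$
  and also maps onto $U^{m_n}$. Hence
  \[\frac{\dim H_1(K_n;\F_2)}{[\Gamma:K_n]}\ge\frac{4m_n}{60m_n}=\frac1{15}
    \qquad\text{for all }n.\]
  If $\Gamma$ is finitely generated, then it has exponential growth by
  Lemma~\ref{lem:homology}.
\end{proof}

\end{document}
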